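\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\hyp}[1]{\textup{\textbf{(#1)}}}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of sharp concentration for ergodic approximations]{A Short Proof of the Sharp Concentration Inequality for the Approximation of the Invariant Measure of a Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nu_n$ be the empirical measure of the decreasing step Euler scheme of an ergodic diffusion with generator $\cA$ and invariant measure $\nu$. Honor\'e proved a non-asymptotic Gaussian bound for $\nu_n(\cA\varphi)$ with the optimal variance $\nu(|\sigma^*\nabla\varphi|^2)$, assuming that the centered function $|\sigma^*\nabla\varphi|^2$ is a coboundary $\cA\vartheta$. We give a short, self-contained proof of this theorem under the same hypotheses. It consists in expanding $\exp(-t\varphi-\frac{t^2}{2}\vartheta)$ over one step of the scheme. Bounded and unbounded innovations are treated together, and the outcome is a Bernstein inequality with explicit constants, valid for every deviation level.
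\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}

Let $B$ be an $r$-dimensional Brownian motion, and let $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^d\otimes\R^r$ be Lipschitz continuous. The diffusion
\begin{equation}\label{sde}
dY_s=b(Y_s)\,ds+\sigma(Y_s)\,dB_s
\end{equation}
has generator $\cA F=b\cdot\nabla F+\frac12\Tr(\Sigma D^2F)$, where $\Sigma:=\sigma\sigma^*$. Suppose that it has a unique invariant probability measure $\nu$. For a regular test function $\varphi$, the central limit theorem of Bhattacharya \cite{Bha82} says that $T^{-1/2}\int_0^T\cA\varphi(Y_s)\,ds$ is asymptotically centered and normal. Its limiting variance is the integrated \emph{carr\'e du champ}
\begin{equation}\label{defv}
v:=\nu(|\sigma^*\nabla\varphi|^2).
\end{equation}

To compute $\nu$, Lamberton and Pag\`es \cite{LP02} use an Euler scheme with positive steps $\gamma_k\to0$ and i.i.d.\ innovations $U_k$:
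\begin{equation}\label{scheme}
X_k=X_{k-1}+\gamma_k b(X_{k-1})+\sqrt{\gamma_k}\,\sigma(X_{k-1})U_k,\qquad k\ge1.
\end{equation}
Its empirical measure is
\[
\nu_n:=\frac1{\Gamma_n}\sum_{k=1}^n\gamma_k\delta_{X_{k-1}},\qquad \Gamma_n:=\sum_{k=1}^n\gamma_k .
\]
If the steps decrease fast enough and $\Gamma_n\to\infty$, then $\sqrt{\Gamma_n}\,\nu_n(\cA\varphi)$ also converges in law to $\mathcal N(0,v)$. For confidence intervals one wants a bound of the form $2\exp(-a^2/2v)$ on its tails at a fixed $n$, up to corrections that vanish as $n\to\infty$.

Concentration for Euler schemes with constant step goes back to Malrieu and Talay \cite{MT06}. For \eqref{scheme}, Honor\'e, Menozzi and Pag\`es \cite{HMP20} obtained Gaussian bounds whose variance is in general larger than $v$. Honor\'e \cite{Hon17} then reached $v$ itself, and it is his theorem that we reprove. Let us also mention the bounds of \cite{GHL20} for jump diffusions, and the Cram\'er-type moderate deviations of \cite{LTX22,FHX22} for constant steps and additive Gaussian noise.

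The proof in \cite{Hon17} extracts a martingale from $\nu_n(\cA\varphi)$ and applies Gaussian concentration to each increment. The variance is then governed by the Lipschitz constants of the increments, which have to be estimated sharply. We instead apply Taylor's formula to an exponential $e^F$. The carr\'e du champ then appears as part of the second derivative of $e^F$, and a suitable choice of $F$ replaces it by the constant $v$. One supermartingale, one use of H\"older's inequality and Markov's inequality finish the proof.

The ingredients have a history. The auxiliary Poisson equation comes from \cite{HMP20,Hon17}. So do the splitting of a step at $x+\gamma b(x)$, the treatment of the drift error, and the use of Jensen's and H\"older's inequalities on the remainders. The exponential martingale attached to $e^{-F}\cA e^F$ is classical \cite{EK86}. Adding a corrector to $F$ is the perturbed test function method of \cite{PSV77}, developed for this nonlinear operator in \cite{FK06}. It is also close to the perturbation of the principal eigenvalue in \cite{Lez01}. Lemma \ref{lem:lyap} below is a variant of \cite[Proposition 1]{HMP20}, proved by iterating a concentration inequality as in \cite{DGW04,FM12}. Our contribution is to run the corrector argument directly on the scheme. No result of these papers is used in the proof.

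Section \ref{sec:hyp} lists the hypotheses and recalls the earlier results. Section \ref{sec:main} states the theorems and deduces them from two lemmas, which are proved in Section \ref{sec:tech}. Section \ref{sec:range}, which is not needed for the proof, discusses the range of deviations.

\section{Assumptions and Existing Results}\label{sec:hyp}

\subsection{General notations}

We write $|\cdot|$ for the Euclidean norm. Derivatives $D^jF$ are measured in the operator norm of $j$-linear forms. We denote by $\|\cdot\|_\infty$ the supremum norm and by $[\,\cdot\,]_\beta$ the $\beta$-H\"older seminorm, so that $[\,\cdot\,]_1$ is the Lipschitz constant. We put $\bar\gamma:=\sup_k\gamma_k$ and $\Gamma_n^{(p)}:=\sum_{k=1}^n\gamma_k^p$. With $U$ distributed as $U_1$, one step of the scheme from $x$ is
\[
X^{x,\gamma}:=x+\gamma b(x)+\sqrt\gamma\,\sigma(x)U .
\]

\subsection{Hypotheses}

We work under the assumptions of \cite{Hon17}.

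\medskip\noindent\hyp{C1} For some $\lambda_0>0$, $\E\, e^{\lambda_0|X_0|^2}<\infty$.

\medskip\noindent\hyp{GC} The $U_k$ are i.i.d.\ and independent of $X_0$, with $\E U=0$, $\E U^{\otimes2}=I_r$ and $\E U^{\otimes3}=0$. For every Lipschitz function $g:\R^r\to\R$,
\[
\log\E\, e^{g(U)}\le\E g(U)+\tfrac12[g]_1^2 .
\]

\noindent\hyp{C2} There is $\kappa>0$ with $\Tr\,\Sigma(x)\le\kappa$ for all $x$.

\medskip\noindent\hyp{L$_V$} There is a $\mathcal C^2$ function $V\ge V_*>0$, tending to $+\infty$ at infinity, with $H:=\|D^2V\|_\infty<\infty$ and
\[
|\nabla V|^2+|b|^2\le C_VV,\qquad \cA V\le-\alpha_VV+\beta_V,
\]
for some constants $C_V,\alpha_V>0$ and $\beta_V\ge0$.

\medskip\noindent\hyp{U} The invariant measure $\nu$ of \eqref{sde} is unique.

\medskip\noindent\hyp{S} The steps satisfy $\bar\gamma\le\alpha_V/(2C_VH)$. (A second upper bound on the steps is imposed in \cite{Hon17}. We do not need it.)

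\medskip\noindent\hyp{T$_\beta$} For a given $\beta\in(0,1]$, the function $\varphi$ is $\mathcal C^3$, its derivatives of orders $1,2,3$ are bounded, and $[D^3\varphi]_\beta<\infty$. Moreover $b\cdot\nabla\varphi$ is Lipschitz continuous and $\varphi/(1+\sqrt V)$ is bounded.

\medskip
These conditions together are called \hyp{A}. Throughout, we set
\[
w:=\sqrt V,\qquad p:=\frac{3+\beta}2\in\Big(\frac32,2\Big].
\]
By \hyp{L$_V$},
\begin{equation}\label{w}
w\ge\sqrt{V_*},\qquad [w]_1\le\tfrac12\sqrt{C_V},\qquad |b|\le\sqrt{C_V}\,w .
\end{equation}
The functions satisfying \hyp{T$_\beta$} form a vector space, on which we use the norm
\[
N(F):=\max\big\{\|DF\|_\infty,\ \|D^2F\|_\infty,\ \|D^3F\|_\infty,\ [D^3F]_\beta,\ [b\cdot\nabla F]_1,\ \|F/w\|_\infty\big\}.
\]
As in \cite{Hon17}, where $v$ appears as a denominator, it is understood that $v>0$.

\subsection{On the existing results}

Let $\gamma_k\asymp k^{-\theta}$ with $\theta\in(\frac1{2+\beta},1]$. Under \hyp{A}, a Gaussian bound for $\sqrt{\Gamma_n}\,\nu_n(\cA\varphi)$ with asymptotic variance $\|\sigma\|_\infty^2\|\nabla\varphi\|_\infty^2$ is proved in \cite{HMP20}. When $\|\sigma\|^2-\nu(\|\sigma\|^2)$ is a coboundary, the same paper lowers this to $\nu(\|\sigma\|^2)\|\nabla\varphi\|_\infty^2$ for deviations $a=o(\sqrt{\Gamma_n})$.

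The optimal variance $v$ is obtained in \cite[Theorem 3]{Hon17}, which is Theorem \ref{thm:sharp} below. We follow the numbering of the arXiv version. Its proof imports a decomposition and several remainder estimates from \cite{HMP20}, and introduces a second martingale for the auxiliary Poisson equation. Unbounded innovations are truncated, with separate thresholds for $\theta<1$ and $\theta=1$. Finally a quartic polynomial is minimized by Cardan's formula, and a H\"older exponent is tuned in the result. None of these steps is needed here.

\section{Main results}\label{sec:main}

\begin{theo}[Sharp deviation bound, {\cite[Theorem 3]{Hon17}}]\label{thm:sharp}
Assume \hyp{A}, and suppose that some function $\vartheta$ satisfying \hyp{T$_\beta$} solves
\begin{equation}\label{poisson}
\cA\vartheta=|\sigma^*\nabla\varphi|^2-v .
\end{equation}
Let $\gamma_k\asymp k^{-\theta}$ with $\theta\in(\frac1{2+\beta},1]$, and let $(\varepsilon_n)$ be any positive sequence tending to $0$. There are explicit positive sequences $c_n\uparrow1$ and $C_n\downarrow1$, given in \eqref{cn}, such that for all $n\ge1$ and $0<a\le\varepsilon_n\sqrt{\Gamma_n}$,
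\begin{equation}\label{sharp}
\P\big[|\sqrt{\Gamma_n}\,\nu_n(\cA\varphi)|\ge a\big]\le2C_n\exp\Big(-c_n\frac{a^2}{2\nu(|\sigma^*\nabla\varphi|^2)}\Big).
\end{equation}
\end{theo}

\begin{remark}\label{rem:range}
In \cite{Hon17} the range is written $a/\sqrt{\Gamma_n}\to0$. Thus $a=a_n$ is a sequence, and one takes $\varepsilon_n=a_n/\sqrt{\Gamma_n}$ above. The sequence $c_n$ depends on this ratio, here as in \cite[Lemma 4]{Hon17}. Section \ref{sec:range} shows that it has to.
\end{remark}

We deduce Theorem \ref{thm:sharp} from an inequality with no restriction on $a$ or on the decay of the steps. Let $K$ and $K_1$ be the constants of Lemmas \ref{lem:lyap} and \ref{lem:step} below, and put
\[
M:=1+N(\varphi)+N(\vartheta),\qquad L:=\max\Big(M,\frac{2\kappa M^2}{v}\Big),\qquad
\delta_n:=K_1M\,\frac{2+\Gamma_n^{(p)}}{\sqrt{\Gamma_n}} .
\]

\begin{theo}[Bernstein form]\label{thm:bern}
Assume \hyp{A}, and let $\vartheta$ satisfy \hyp{T$_\beta$} and \eqref{poisson}. For all $n\ge1$ and $a>0$,
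\[
\P\big[|\sqrt{\Gamma_n}\,\nu_n(\cA\varphi)|\ge a\big]\le2e^{K\delta_n}\exp\bigg(-\frac{a^2}{2(1+\delta_n)\big(v+2K\delta_n+La/\sqrt{\Gamma_n}\big)}\bigg).
\]
\end{theo}

\subsection{User's guide to the proof}

Define
\[
\cH F:=e^{-F}\cA e^F=\cA F+\tfrac12|\sigma^*\nabla F|^2 .
\]
For the diffusion, $\exp\big(F(Y_T)-F(Y_0)-\int_0^T\cH F(Y_s)\,ds\big)$ is a local martingale. To bound the Laplace transform of $\int_0^T\cA\varphi(Y_s)\,ds$ at a point $t$, we therefore want $\cH F+t\cA\varphi$ to be nearly constant. The choice $F=-t\varphi$ leaves the term $\frac{t^2}2|\sigma^*\nabla\varphi|^2$, and equation \eqref{poisson} turns this term into a constant. Indeed, for
\[
F_t:=-t\varphi-\frac{t^2}2\vartheta,
\]
expanding the square and using \eqref{poisson} gives the exact identity
\begin{equation}\label{key}
\cH F_t=-t\cA\varphi+\frac{t^2}2v+\frac{t^3}2(\sigma^*\nabla\varphi)\cdot(\sigma^*\nabla\vartheta)+\frac{t^4}8|\sigma^*\nabla\vartheta|^2 .
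\end{equation}
The relevant $t$ is close to $a/(v\sqrt{\Gamma_n})$, so the last two terms are negligible when $a=o(\sqrt{\Gamma_n})$.

It remains to pass from the diffusion to the scheme. One step costs an error of order $t\gamma_k^pw(X_{k-1})$ in the exponent, and the boundary terms are of order $tw(X_0)$ and $tw(X_n)$. Up to a factor, all errors together form a single convex combination of the $w(X_k)$, and these variables are uniformly sub-Gaussian.

\subsection{Technical lemmas and proof of the main results}

Both lemmas hold under \hyp{A}. Their proofs give the values of the constants.

\begin{lemma}[Sub-Gaussian moments]\label{lem:lyap}
There is $K>0$ such that $\log\E\, e^{\lambda w(X_k)}\le K(1+\lambda^2)$ for all $k\ge0$ and $\lambda\ge0$.
\end{lemma}

\begin{lemma}[One step of the scheme]\label{lem:step}
There is $K_1\ge1$ such that, for every $F$ satisfying \hyp{T$_\beta$} with $N(F)\le1$, every $x\in\R^d$ and every $\gamma\in(0,\bar\gamma]$,
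\[
\log\E\, e^{F(X^{x,\gamma})-F(x)}\le\gamma\,\cH F(x)+K_1N(F)\,\gamma^pw(x).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:bern}]
Let $0<t\le1/M$. Then $N(F_t)\le Mt\le1$. Since $U_k$ is independent of $(X_0,\dots,X_{k-1})$, Lemma \ref{lem:step} and successive conditioning give
\[
\E\exp\Big(F_t(X_n)-F_t(X_0)-\sum_{k=1}^n\gamma_k\cH F_t(X_{k-1})-K_1Mt\sum_{k=1}^n\gamma_k^pw(X_{k-1})\Big)\le1 .
\]
We have $|F_t|\le K_1Mt\,w$. By \eqref{key} and \hyp{C2}, we also have $\cH F_t\le-t\cA\varphi+\frac12vt^2+\kappa M^2t^3$. Put
\[
\lambda:=t\sqrt{\Gamma_n},\qquad Z:=\sqrt{\Gamma_n}\,\nu_n(\cA\varphi),\qquad
\bar w:=\frac{w(X_0)+w(X_n)+\sum_{k=1}^n\gamma_k^pw(X_{k-1})}{2+\Gamma_n^{(p)}} .
\]
Inserting the two bounds, we obtain
\begin{equation}\label{laplace}
\log\E\, e^{\lambda Z-\delta_n\lambda\bar w}\le\frac{\lambda^2}2\big(v+2\kappa M^2t\big).
\end{equation}
As $\bar w$ is a deterministic convex combination of the $w(X_k)$, Lemma \ref{lem:lyap} and the convexity of the exponential give $\log\E\, e^{\lambda\bar w}\le K(1+\lambda^2)$. By H\"older's inequality,
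\[
\big(\E\, e^{\lambda Z/(1+\delta_n)}\big)^{1+\delta_n}\le\E\, e^{\lambda Z-\delta_n\lambda\bar w}\ \big(\E\, e^{\lambda\bar w}\big)^{\delta_n}.
\]
Markov's inequality and \eqref{laplace} now yield
\begin{equation}\label{chernoff}
(1+\delta_n)\log\P[Z\ge a]\le-\lambda a+\frac{\lambda^2}2\big(v+2K\delta_n+2\kappa M^2t\big)+K\delta_n .
\end{equation}

Let $D:=v+2K\delta_n+La/\sqrt{\Gamma_n}$ and choose $\lambda=a/D$, that is, $t=a/(D\sqrt{\Gamma_n})$. This is allowed because $t\le1/L\le1/M$. Moreover $t\le a/(v\sqrt{\Gamma_n})$, so $2\kappa M^2t\le La/\sqrt{\Gamma_n}$. The right-hand side of \eqref{chernoff} is thus at most $-a^2/(2D)+K\delta_n$, whence
\[
\P[Z\ge a]\le e^{K\delta_n}\exp\Big(-\frac{a^2}{2(1+\delta_n)D}\Big).
\]
The pair $(-\varphi,\vartheta)$ satisfies the same hypotheses with the same constants, so this bound also holds for $\P[Z\le-a]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
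We first check that $\delta_n\to0$. We have $\Gamma_n\to\infty$ because $\theta\le1$.
\begin{itemize}
\item If $p\theta<1$, then $\Gamma_n^{(p)}/\sqrt{\Gamma_n}\asymp n^{(1-(2+\beta)\theta)/2}\to0$.
\item If $p\theta=1$, then $\Gamma_n^{(p)}\asymp\log n$, while $\Gamma_n\asymp n^{1-\theta}$ with $\theta<1$.
\item If $p\theta>1$, then $\Gamma_n^{(p)}$ is bounded.
\end{itemize}
Hence $\delta_n^*:=\sup_{j\ge n}\delta_j$ and $\varepsilon_n^*:=\sup_{j\ge n}\varepsilon_j$ both decrease to $0$. Theorem \ref{thm:bern} gives \eqref{sharp} with
\begin{equation}\label{cn}
C_n:=e^{K\delta_n^*},\qquad c_n:=\frac{v}{(1+\delta_n^*)\,(v+2K\delta_n^*+L\varepsilon_n^*)} .
\end{equation}
These sequences are monotone and tend to $1$.
\end{proof}

\section{Proofs of technical lemmas}\label{sec:tech}

By \hyp{C2}, the operator norm of $\sigma(x)$ is at most $\sqrt\kappa$, and $|\Tr(\Sigma(x)S)|\le\kappa\|S\|$ for every symmetric matrix $S$.

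\subsection{Sub-Gaussian moments}

\begin{proof}[Proof of Lemma \ref{lem:lyap}]
Let $\gamma\le\bar\gamma$. By Taylor's formula, \hyp{L$_V$} and \hyp{S},
\begin{align*}
\E V(X^{x,\gamma})-V(x)&\le\gamma\, b\cdot\nabla V(x)+\tfrac H2\big(\gamma^2|b(x)|^2+\gamma\kappa\big)\\
&\le\gamma\big(-\tfrac34\alpha_VV(x)+\beta_V+\kappa H\big),
\end{align*}
where we used $b\cdot\nabla V\le\cA V+\frac12\kappa H$. The concavity of the square root gives $w(y)\le w(x)+\frac{V(y)-V(x)}{2w(x)}$. With $\eta:=\min(\frac38\alpha_V,1/\bar\gamma)$, it follows that
\[
\E w(X^{x,\gamma})\le(1-\eta\gamma)w(x)+\gamma\,\frac{\beta_V+\kappa H}{2\sqrt{V_*}} .
\]
By \eqref{w}, $w(X^{x,\gamma})$ is a $\frac12\sqrt{\gamma\kappa C_V}$-Lipschitz function of $U$. So \hyp{GC} yields
\[
\log\E\, e^{\lambda w(X^{x,\gamma})}\le(1-\eta\gamma)\lambda w(x)+\gamma K_0(1+\lambda^2),\qquad
K_0:=\frac{\beta_V+\kappa H}{2\sqrt{V_*}}+\frac{\kappa C_V}8 .
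\]
Put $\ell_k:=\log\E\, e^{\lambda w(X_k)}$. Since $0\le1-\eta\gamma_k\le1$, conditioning on $X_{k-1}$ and Jensen's inequality give
\[
\ell_k\le(1-\eta\gamma_k)\,\ell_{k-1}+\eta\gamma_k\,\frac{K_0}\eta(1+\lambda^2).
\]
For $k=0$, \eqref{w} gives $\lambda w(X_0)\le\lambda w(0)+\lambda_0|X_0|^2+C_V\lambda^2/(16\lambda_0)$. The lemma follows by induction, with
\[
K:=\max\Big(\frac{K_0}\eta,\ w(0)+\frac{C_V}{16\lambda_0}+\log\E\, e^{\lambda_0|X_0|^2}\Big).\qedhere
\]
\end{proof}

\subsection{One step of the scheme}

\begin{proof}[Proof of Lemma \ref{lem:step}]
Write $N:=N(F)\le1$ and $y:=x+\gamma b(x)$.

\smallskip\noindent\emph{The noise.}
For $z\in\R^d$ and $s\in[0,1]$, let $g(s):=F(y+sz)-F(y)$ and $G:=e^g$. Then $G'''=GP$, where $P:=g'''+3g'g''+(g')^3$. We have $|g^{(j)}|\le N|z|^j$ for $j=1,2,3$, and $[g''']_\beta\le N|z|^{3+\beta}$. Therefore
\[
|P(s)|\le5N|z|^3,\qquad |P(s)-P(0)|\le N|z|^{3+\beta}+9N|z|^4,\qquad |G(s)-1|\le|z|e^{|z|}.
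\]
Using $|z|^{1-\beta}\le e^{|z|}$, we get $|G'''(s)-G'''(0)|\le15N|z|^{3+\beta}e^{2|z|}$. By Taylor's formula,
\[
e^{F(y+z)-F(y)}\le1+G'(0)+\tfrac12G''(0)+\tfrac16G'''(0)+\tfrac52N|z|^{3+\beta}e^{2|z|}.
\]
Here $G'(0)$ is a linear form in $z$, $G'''(0)$ is a cubic form in $z$, and $G''(0)=z\cdot D^2F(y)z+(\nabla F(y)\cdot z)^2$. Take $z=\sqrt\gamma\,\sigma(x)U$. The linear and cubic forms have mean zero by \hyp{GC}. Since $\log u\le u-1$,
\begin{equation}\label{noise}
\log\E\, e^{F(X^{x,\gamma})-F(y)}\le\frac\gamma2Q(y)+mN\gamma^p,
\end{equation}
where
\[
Q(\xi):=\Tr\big(\Sigma(x)D^2F(\xi)\big)+|\sigma(x)^*\nabla F(\xi)|^2,\qquad
m:=\tfrac52\kappa^p\,\E\big[|U|^{2p}e^{2\sqrt{\kappa\bar\gamma}\,|U|}\big].
\]
The constant $m$ is finite, by \hyp{GC} applied to multiples of $|\cdot|$.

\smallskip\noindent\emph{The drift.}
For some $\xi$ on the segment $[x,y]$, we have $F(y)-F(x)=\gamma\, b(x)\cdot\nabla F(\xi)$. Write $b(x)\cdot\nabla F(\xi)=(b\cdot\nabla F)(\xi)+(b(x)-b(\xi))\cdot\nabla F(\xi)$. Since $[b\cdot\nabla F]_1\le N$,
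\begin{equation}\label{drift}
F(y)-F(x)\le\gamma\,(b\cdot\nabla F)(x)+\gamma\,(1+[b]_1)N|y-x| .
\end{equation}
Moreover $Q$ is $3\kappa N$-Lipschitz, and $(b\cdot\nabla F)(x)+\frac12Q(x)=\cH F(x)$. Adding \eqref{noise} and \eqref{drift} therefore gives
\[
\log\E\, e^{F(X^{x,\gamma})-F(x)}\le\gamma\,\cH F(x)+\big(1+[b]_1+\tfrac32\kappa\big)N\gamma|y-x|+mN\gamma^p .
\]
By \eqref{w}, $\gamma|y-x|\le\sqrt{C_V}\,\bar\gamma^{\,2-p}\gamma^pw(x)$ and $1\le w(x)/\sqrt{V_*}$. This proves the lemma with
\[
K_1:=1+\big(1+[b]_1+\tfrac32\kappa\big)\sqrt{C_V}\,\bar\gamma^{\,2-p}+\frac m{\sqrt{V_*}} .\qedhere
\]
\end{proof}

\begin{remark}
The variance $v$ comes from the covariance of $U$, and the constant $\frac12$ in \hyp{GC} plays no part in it. If that constant is replaced by any other, both theorems remain true with the same $v$, and only the value of $K_0$ in the proof of Lemma \ref{lem:lyap} has to be adjusted.
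\end{remark}

\section{On the range of deviations}\label{sec:range}

We justify the last sentence of Remark \ref{rem:range}. Every pair $(n,a)$ is a term of some sequence $a_n=o(\sqrt{\Gamma_n})$. If $c_n$ and $C_n$ could be chosen independently of that sequence, \eqref{sharp} would therefore hold for all $n\ge1$ and all $a>0$. The following example rules this out.

Take $d=r=1$, $b(x)=-x$, $\sigma=1$, $V=1+x^2$, $X_0=0$, Gaussian innovations, and $\gamma_k=\gamma_1k^{-\theta}$ with $\gamma_1$ small. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and let $\varphi'=-\chi$. Then \hyp{A} holds with $\beta=1$, $\nu=\mathcal N(0,\frac12)$, and $v=\nu(\chi^2)\in(0,\frac12]$.

If $(P_s)$ is the Ornstein--Uhlenbeck semigroup, $\vartheta:=-\int_0^\infty(P_s\chi^2-v)\,ds$ solves \eqref{poisson}. Its derivatives of all positive orders are bounded, because $(P_sf)^{(j)}=e^{-js}P_sf^{(j)}$. By \eqref{poisson}, $b\vartheta'$ is then Lipschitz, so $\vartheta$ satisfies \hyp{T$_\beta$}.

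Now $\cA\varphi(x)=x\chi(x)-\frac12\chi'(x)\ge x-R$ with $R:=1+\|\chi'\|_\infty$. The variable
\[
\sum_{k=1}^n\gamma_kX_{k-1}=\sum_{k=1}^n\sqrt{\gamma_k}\,U_k-X_n
\]
is centered and Gaussian. Its variance is equivalent to $\Gamma_n$, since $\E X_n^2$ is bounded by Lemma \ref{lem:lyap}. Consequently
\[
\liminf_{n\to\infty}\frac1{\Gamma_n}\log\P\big[\nu_n(\cA\varphi)\ge3R\big]\ge-\frac{(4R)^2}2=-8R^2 .
\]
On the other hand, \eqref{sharp} at $a=3R\sqrt{\Gamma_n}$ with $c_n,C_n\to1$ would bound this limit by $-9R^2/(2v)\le-9R^2$, a contradiction.

\end{document}
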